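\documentclass{siamart171218}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A multi-center Christov integrating factor method for traveling rational PDE solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Christov expansion of a rational wave converges exponentially, but the rate deteriorates as the wave leaves the origin. Once two waves separate, no translation or rescaling restores it. We construct an explicit integrating factor method of any order $p\ge2$ in a Christov basis with several centers that follow the computed solution. A step with $N$ modes costs $O(N\log N)$ operations. For rational solutions of a class of dispersive equations we prove an error bound $O(\tau^p+e^{-cN})$, with no condition linking the time step $\tau$ to $N$ and with constants independent of the positions of the waves. For Benjamin--Ono multi-solitons, a correction based on one conserved quantity makes the error grow at most linearly for all time. Accuracy $\varepsilon$ up to time $T$ then takes $O(\log(T/\varepsilon))$ modes. Every one-center Christov basis needs at least a multiple of $T\log(1/\varepsilon)$ modes, and the standard one at least a multiple of $T^2\log(1/\varepsilon)$.
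\end{abstract}

\section{Introduction}

Rational waves decay too slowly to be computed efficiently on a periodic interval. The Christov (Ch) functions \cite{Christov,Weideman,Iserles} avoid truncating the real line. They are orthonormal and rational, their coefficients come from a fast Fourier transform (FFT), and their differentiation matrix is tridiagonal.

Following their split-step scheme \cite{CJ}, Johnson and Cole \cite{JC} combined this basis with a fourth-order integrating factor (IF) method. They demonstrated its accuracy and stability numerically for the nonlinear Schr\"odinger (NLS), modified Korteweg--de Vries (mKdV) and Benjamin--Ono (BO) equations. They identified the concentration of the grid at the origin as its main limitation and suggested, as a possible remedy, a grid that moves with the waves.

Several related approaches exist. Shindin, Parumasur and Aluko \cite{SPA} prove convergence of a semi-discrete Ch scheme for the Benjamin equation in a fixed basis. Adaptive translation and scaling of a single spectral basis are developed and analyzed in \cite{XSC,DSMX}; we show below that for the Ch basis these two operations cannot keep up with separating waves. Haut, Beylkin and Monz\'on \cite{HBM} solve the viscous Burgers equation by optimizing the poles of a rational approximation. For KdV-type equations on a periodic interval, convergence of IF schemes is proved at first order in \cite{OS} and at second order in \cite{LWZ}. Linear error growth for invariant-preserving time discretizations of KdV solitons is studied in \cite{FS,AD,BK}.

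In this article we construct the moving grid and prove that the resulting fully discrete method converges. We use a basis with several centers, placed wherever the computed solution is large. The scheme is explicit, has any prescribed order $p\ge2$, and needs no dense matrix exponential. Theorem~\ref{thm:main} gives order $p$ in time and exponential convergence in space, uniformly in the positions and separations of the waves and without a CFL condition. Theorem~\ref{thm:long} gives a bound for BO multi-solitons that is valid for all time. It reduces the number of modes from quadratic in the final time, which is necessary in the basis of \cite{JC,SPA}, to logarithmic. All results are analytical and assume exact arithmetic; we report no computations.

Section 2 introduces the basis, and Section 3 gives upper and lower bounds on its convergence rate. Section 4 describes the spectral matrices. Section 5 presents the method and its error bound, and Section 6 treats the three model equations. Section 7 concludes. The two main theorems are proved in the appendices.

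\section{The multi-center Christov functions}\label{sec:basis}

Write $\langle f,g\rangle=\int\bar fg\,dx$ and $\|f\|=\langle f,f\rangle^{1/2}$, and let $H^r$ be the Sobolev spaces. Let $\Pi$ be the orthogonal projection onto the Hardy space $L^2_+$ of the upper half-plane. A rational function is \emph{proper} if it vanishes at infinity.

For $\im\zeta>0$ put $b_\zeta(x)=(x-\zeta)/(x-\bar\zeta)$. For a product $b=b_{\zeta_1}\cdots b_{\zeta_\ell}$, with repetitions allowed, the space $\cK_b=L^2_+\ominus bL^2_+$ consists of the proper rational functions with denominator $\prod_j(x-\bar\zeta_j)$. It has the classical orthonormal Malmquist--Takenaka basis
\begin{equation}\label{eq:MT}
\psi_j(x)=\sqrt{\frac{\im\zeta_j}{\pi}}\;\frac{b_{\zeta_1}(x)\cdots b_{\zeta_{j-1}}(x)}{x-\bar\zeta_j},\qquad 1\le j\le\ell .
\end{equation}
On the real line $b=e^{i\Theta_b}$, where $\Theta_b$ increases from $0$ to $2\pi\ell$. A telescoping sum gives
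\begin{equation}\label{eq:CD}
\sum_j\psi_j(x)\overline{\psi_j(y)}=\frac{i}{2\pi}\,\frac{1-b(x)\overline{b(y)}}{x-y},\qquad
\sum_j|\psi_j(x)|^2=\frac{\Theta_b'(x)}{2\pi}=\sum_j\frac{\im\zeta_j}{\pi|x-\zeta_j|^2}.
\end{equation}

Fix \emph{centers} $z_1,\dots,z_m$ in the upper half-plane. Let $B=b_{z_1}\cdots b_{z_m}=e^{i\Theta}$, let $\psi_j$ be the basis \eqref{eq:MT} of $\cK_B$, and define
\[
\phi_{k,j}=B^k\psi_j,\qquad k\in\mathbb Z,\quad 1\le j\le m .
\]
For $m=1$ and $z_1=i/2$ these are the Ch functions, up to unimodular constants. Bases of this form are known in system identification \cite{HVB}. We use the following properties.

\begin{itemize}
\item \emph{Orthogonality.} We have $L^2_+=\bigoplus_{k\ge0}B^k\cK_B$ and $B^{-1}\cK_B=\overline{\cK_B}$, where the bar denotes complex conjugation. Hence the $\phi_{k,j}$ are an orthonormal basis of $L^2(\RR)$.

\item \emph{Truncation.} Let $V_n=\cK_{B^n}\oplus\overline{\cK_{B^n}}$ be the span of the $N=2mn$ modes with $-n\le k<n$. It consists of the proper rational functions with denominator $\prod_j(x-z_j)^n(x-\bar z_j)^n$. Thus $V_nV_{n'}\subset V_{n+n'}$ and $\partial_xV_n\subset V_{n+1}$. We write $P$ for the orthogonal projection onto $V_n$ and $Q=I-P$. Both commute with $\Pi$ and with conjugation.

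\item \emph{Change of centers.} Let $\tilde B$ correspond to $\tilde m$ new centers. Regard $v\in\cK_{B^n}$ as an element of $\cK_{B^n\tilde B^n}$ by appending zero coefficients. Exchanging two adjacent points in \eqref{eq:MT} changes only two basis functions, by a $2\times2$ unitary matrix that depends on those two points. After $m\tilde mn^2$ exchanges the new points come first, and truncation gives the projection of $v$ onto $\cK_{\tilde B^n}$. The negative modes are handled by conjugation.
\end{itemize}

\medskip\noindent{\bf Transformation to Fourier series.}
Define the nodes
\begin{equation}\label{eq:nodes}
x_l=\Theta^{-1}\big(\pi(l+\tfrac12)/n\big),\qquad 0\le l<N .
\end{equation}
On them $B$ takes $2n$ equally spaced values on the unit circle, each $m$ times. An element of $V_n$ has the form $v=\sum_j\psi_j\,v_j(B)$, where $v_j(B)=\sum_{k=-n}^{n-1}\check v_{k,j}B^k$. The values of the $v_j$ are therefore given by $m$ FFTs of length $2n$.

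On $m$ nodes that share a value of $B$, the matrix $\big(\sqrt{2\pi/\Theta'(x_l)}\,\psi_j(x_l)\big)_{l,j}$ is unitary by \eqref{eq:CD}. This is Clark's discrete orthogonality \cite{Clark}. The map from coefficients to nodal values is thus invertible, and both directions cost $O(N(m+\log n))$ operations. Each node is a root of a polynomial of degree $m$, and we count finding it as one operation.

\section{Decay rate of the coefficients}

For $R\ge1$, let $\cR(\ell,R)$ be the set of proper rational functions with at most $\ell$ poles, counted with multiplicity, all satisfying $|\im\zeta|\ge1/R$. We first recall a Bernstein inequality; see \cite{Dyakonov} for general results of this kind.

\begin{lemma}\label{lem:bern}
If $f\in\cR(\ell,R)$, then $\|f'\|\le4\ell R\|f\|$. Consequently $\|f\|_{H^r}\le C_r(\ell R)^r\|f\|$ for every integer $r\ge0$.
\end{lemma}

\begin{proof}
By orthogonality and conjugation we may assume $f\in\cK_b$ with $\Theta_b'\le2\ell R$. Let $D=-i\partial_x$. For $g\in\cK_{b^2}$, both $g$ and $\tilde g=b^2\bar g$ lie in $L^2_+$, where $D\ge0$, and
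\[
\langle g,Dg\rangle+\langle\tilde g,D\tilde g\rangle=\int2\Theta_b'|g|^2dx\le4\ell R\|g\|^2 .
\]
The compression of $D$ to $\cK_{b^2}$ therefore has norm at most $4\ell R$. Both $f$ and $Df$ belong to this space, which proves the first claim. Since $f'\in\cR(2\ell,R)$, the second follows by iteration.
\end{proof}

The next estimate is uniform when poles collide or move far apart.

\begin{proposition}\label{prop:decay}
Let $\im z_j=1/2$ for all $j$, let $f\in\cR(\ell,R)$, and let $0<\rho_0<1$. Suppose that $|B(\re\zeta+i|\im\zeta|)|\le\rho_0$ for every pole $\zeta$ of $f$. Then
\[
\|Qf\|_{H^r}\le C\,n^{\ell+r}\rho_0^n\,\|f\|,\qquad C=C(\ell,R,r,m,\rho_0).
\]
\end{proposition}

\begin{proof}
Again we may assume $f\in\cK_b$, where $b$ has the zeros $\zeta_j$. Let $\cT g=\Pi(g/B)$. This operator shifts the coefficients $\check g_{k,j}$ down by one in $k$, so $\|\cT\|\le1$ and
\begin{equation}\label{eq:tail}
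Qf=B^n\cT^nf .
\end{equation}
The function $\cT g$ is the sum of the principal parts of $g/B$ in the lower half-plane, where $1/B$ is analytic. Hence $\cT$ preserves $\cK_b$ and is triangular in the partial fraction basis. Its eigenvalues are $1/B(\bar\zeta_j)=\overline{B(\zeta_j)}$.

Write the Schur form of $\cT|_{\cK_b}$ as $\Delta+U$, with $\Delta$ diagonal and $U$ strictly upper triangular. Then $\|\Delta\|\le\rho_0$ and $\|U\|\le2$. Products containing $\ell$ factors $U$ vanish, so
\[
\|\cT^nf\|\le\sum_{l<\ell}\binom nl2^l\rho_0^{n-l}\|f\| .
\]
Now differentiate \eqref{eq:tail}. We have $\|\partial_x^lB^n\|_\infty\le Cn^l$, and Lemma~\ref{lem:bern} applies to $\cT^nf\in\cK_b$.
\end{proof}

Since $|B|\le|b_{z_j}|$ in the upper half-plane and
\begin{equation}\label{eq:hyp}
1-|b_z(\zeta)|^2=\frac{4\im z\,\im\zeta}{|\zeta-\bar z|^2},
\end{equation}
it is enough that each pole have one center nearby. A single center cannot serve two distant poles, however it is translated or scaled.

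\begin{proposition}\label{prop:lower}
Let $\Pi f=\sum_{j=1}^Jr_j/(x-\bar\zeta_j)$ with $|r_j|\ge1/R$ and $1/R\le\im\zeta_j\le R$. Suppose that $|\re(\zeta_j-\zeta_k)|\ge d\ge4JR$ for $j\ne k$. Let $m=1$ and $c=(\pi/(2R^3))^{1/2}$.
\begin{enumerate}
\item[(i)] If $J\ge2$, then $\|Qf\|\ge c\,e^{-4Rn/d}$ for every center $z$ in the upper half-plane.
\item[(ii)] If $z=i/2$ and $a=\max_j|\re\zeta_j|\ge2\sqrt R$, then $\|Qf\|\ge c\,e^{-2Rn/a^2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Gram matrix of the functions $1/(x-\bar\zeta_j)$ has entries $2\pi i/(\zeta_k-\bar\zeta_j)$. By diagonal dominance its eigenvalues are at least $\pi/(2R)$. Identity \eqref{eq:tail} holds for any centers, and $\cT^n\Pi f=\sum_j\overline{b_z(\zeta_j)}^{\,n}r_j/(x-\bar\zeta_j)$. Therefore $\|Qf\|\ge c\max_j|b_z(\zeta_j)|^n$.

In case (i), some $j$ has $|\re(\zeta_j-z)|\ge d/2$. Then $|\zeta_j-\bar z|^2\ge d\,\im z$, so \eqref{eq:hyp} is at most $4R/d$. In case (ii) it is at most $2R/a^2$ for some $j$. Finally, $1-s\ge e^{-2s}$ for $0\le s\le1/2$.
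\end{proof}

\section{Spectral differentiation and the Hilbert transform}\label{sec:mat}

As in \cite{JC}, let $\mathcal H[f](x)=\pi^{-1}\,\mathrm{p.v.}\!\int f(y)(y-x)^{-1}dy$. Then $\mathcal H=i(2\Pi-I)$, so $\mathcal H$ multiplies $\phi_{k,j}$ by $i$ if $k\ge0$ and by $-i$ if $k<0$.

Since $\phi_{k,j}'=B^k(\psi_j'+ik\Theta'\psi_j)$, the differentiation matrix has entries
\[
\langle\phi_{k+s,l},\phi_{k,j}'\rangle=\langle B^s\psi_l,\psi_j'\rangle+ik\,\langle B^s\psi_l,\Theta'\psi_j\rangle .
\]
They vanish for $|s|\ge2$, because $\partial_x$ is skew-adjoint, commutes with $\Pi$, and maps every $V_n$ into $V_{n+1}$. The matrix is thus block tridiagonal and is determined by six $m\times m$ matrices.

Let $\cL$ be a finite linear combination of the operators $\partial_x^l$ and $\mathcal H\partial_x^l$ whose symbol is purely imaginary. Then $\mathbb L=P\cL P$ is a skew-Hermitian matrix on $V_n$ with bandwidth $O(m)$.

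Fix an integer $p\ge2$, a constant $\gamma>0$ and a time step $\tau\le1$. Let $\mathsf e(z)$ be the diagonal Pad\'e approximant to $e^z$ of degree $\lceil p/2\rceil$. It has modulus one on the imaginary axis, and $\mathsf e(-z)=1/\mathsf e(z)$. On $V_n$ define
\begin{equation}\label{eq:EPhi}
E(s)=\mathsf e(s\mathbb L),\qquad \Phi=(I+\gamma\tau^pP\Lambda P)^{-1},\qquad \Lambda=(-\partial_x^2)^p .
\end{equation}
The integrating factor $E(s)$ is unitary, with inverse $E(-s)$. The filter $\Phi$ is a Hermitian contraction. Both are applied by banded solves in $O(m^2N)$ operations. The error bounds below also hold with $\mathsf e(z)=e^z$.

\section{Numerical approximation of time-dependent PDEs}\label{sec:method}

After subtracting a constant background, we consider
\begin{equation}\label{eq:pde}
w_t=\cL w+\cN[w],\qquad \cN[w]=f_0(w,\bar w)-\partial_xf_1(w),\qquad w(0)=w_0 .
\end{equation}
Here $f_0$ and $f_1$ are polynomials vanishing at zero. If $f_1\ne0$, we assume that the equation and the solution are real, and we work in the real subspace of $V_n$.

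For $v,w$ in a bounded subset of $H^2$,
\begin{equation}\label{eq:N}
\|\cN[v]-\cN[w]\|\le C\|v-w\|_{H^1},\qquad
|\re\langle v-w,\cN[v]-\cN[w]\rangle|\le C\|v-w\|^2 .
\end{equation}
Indeed, with $e=v-w$ we have $f_1(v)-f_1(w)=ae$, where $a$ and $a_x$ are bounded, and $\int e\,(ae)_x=\frac12\int a_xe^2$. The term $f_0$ is Lipschitz in $L^2$ on such sets.

\medskip\noindent{\it One time step.}
Take any explicit Runge--Kutta method of order $p$, with coefficients $\alpha_{ij}$, weights $\beta_i$ and $c_i=\sum_j\alpha_{ij}$. Given $w^k\in V_n$ at time $t_k=k\tau$, compute
\begin{equation}\label{eq:scheme}
\begin{gathered}
Y_i=w^k+\tau\sum_{j<i}\alpha_{ij}K_j,\qquad
K_i=\Psi_i(Y_i):=E(-c_i\tau)\,\Phi P\,\cN\big[\Phi E(c_i\tau)Y_i\big],\\
w^{k+1}=E(\tau)\Big(w^k+\tau\sum_i\beta_iK_i\Big).
\end{gathered}
\end{equation}
If $f_0$ and $f_1$ have degree at most $\nu$, they map $V_n$ into $V_{\nu n}$. So $P\cN$ is evaluated exactly with the transform for $V_{\nu n}$. For bounded $m$, a step costs $O(N\log N)$ operations.

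This is Lawson's construction \cite{Lawson} with a filtered nonlinearity. Filters tied to the time step have been used for KdV in \cite{RS}. With the single center $i/2$, $\Phi=I$, $\mathsf e(z)=e^z$ and the classical fourth-order tableau, \eqref{eq:scheme} is the method of \cite{JC} with aliasing removed.

\medskip\noindent{\it Moving the centers.}
Fix a threshold $\theta>0$ and a time $h>0$. After every $\lfloor h/\tau\rfloor$ steps, which we call a \emph{window}, do the following.
\begin{enumerate}
\item Mark the nodes \eqref{eq:nodes} at which $|\Phi w^k|\ge\theta$.
\item Go through the marked nodes from left to right. Keep the first, and then each one at distance at least $1$ from the last one kept.
\item Take $x+i/2$ as a new center for each kept node $x$, and replace $w^k$ by its orthogonal projection onto the new space $V_n$.
\end{enumerate}
This costs $O(N^2)$ operations per window for bounded $m$. Initially, the centers are the points $x+i/2$ with $x$ in a maximal $1$-separated subset of $\{|w_0|\ge\theta\}$, and $w^0=Pw_0$. The rule for the centers never locates a pole.

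We assume that the waves have widths bounded above and below, and that each pole produces a visible wave.

\begin{definition}
A nonzero function $f\in\cR(M,R)$ is \emph{admissible}, with parameters $(M,R,\theta)$, if $\|f\|\le R$ and every pole $\zeta$ satisfies
\[
|\im\zeta|\le R,\qquad \max_{|x-\re\zeta|\le R}|f(x)|\ge4\theta .
\]
\end{definition}

No bound is placed on the real parts of the poles or on their mutual distances, and multiple poles are allowed. Fix $\rho$ with
\[
\rho_0:=\Big(1-\frac1{R(R+2)^2}\Big)^{1/2}<\rho<1 .
\]
From now on, constants may depend on the equation, the tableau, $\gamma,M,R,\theta,h$ and $\rho$. They do not depend on $n$, $\tau$, the final time or the positions of poles and centers.

\begin{theorem}\label{thm:main}
There are $h_0>0$ and $m_*$, depending only on the equation and $(M,R,\theta)$, such that for each $h\in(0,h_0]$ the following holds with some constant $C$. Let $w\in C([0,T];L^2)$ solve \eqref{eq:pde}, with $w(t)$ admissible for all $t\in[0,T]$. If
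\begin{equation}\label{eq:small}
Ce^{CT}\tau^{p-1}\le1\qquad\text{and}\qquad Ce^{CT}n^2\rho^n\le1,
\end{equation}
then the method uses at most $m_*$ centers, and
\[
\max_{t_k\le T}\|w^k-w(t_k)\|\le Ce^{CT}(\tau^p+\rho^n).
\]
Without the filter, that is, with $\Phi=I$, the same holds if in addition $\tau n^2\le1$.
\end{theorem}

The proof is in Appendix~\ref{app:conv}. The two conditions in \eqref{eq:small} are separate, so increasing the number of modes never forces a smaller time step in the filtered method.

\section{Examples}

\subsection{Nonlinear Schr\"odinger (NLS) equation}

For $iu_t+u_{xx}+2(|u|^2-1)u=0$, put $u=1+w$. Then $\cL=i\partial_x^2$, $f_0=2i(|1+w|^2-1)(1+w)$ and $f_1=0$. The Peregrine soliton centered at $x_0$ is
\[
w=-\frac{4+16it}{4(x-x_0)^2+1+16t^2}.
\]
Its poles are $x_0\pm\frac i2\sqrt{1+16t^2}$, and $|w(x_0,t)|=4/\sqrt{1+16t^2}$. It is admissible on every bounded time interval, with parameters that depend on the interval but not on $x_0$. Theorem~\ref{thm:main} therefore applies uniformly in $x_0$.

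\subsection{Modified Korteweg--de Vries (mKdV) equation}

For $u_t+u^2u_x+u_{xxx}=0$, put $u=-1+w$. Then $\cL=-\partial_x^3$, $f_0=0$ and $f_1=((w-1)^3+1)/3$. The soliton
\[
w=\frac{12}{3+2(x-t)^2}
\]
is admissible for all $t$, with $(M,R,\theta)=(2,6,1)$. With $\tau$ small enough, Theorem~\ref{thm:main} gives accuracy $\varepsilon$ on $[0,T]$ with $N=O(T+\log(1/\varepsilon))$. By Proposition~\ref{prop:lower}(ii), the fixed Ch basis needs $N\ge cT^2\log(c/\varepsilon)$ for large $T$, whatever the time integrator.

\subsection{Benjamin--Ono (BO) equation}\label{sec:BO}

For $u_t+uu_x+\mathcal H[u_{xx}]=0$, put $u=2w$. Then $\cL=-\mathcal H\partial_x^2$, $f_0=0$ and $f_1=w^2$. For real $v\in L^2$, the Lax operator $L_vf=-if'-\Pi(vf)$ is self-adjoint on $L^2_+$, with domain $H^1\cap L^2_+$.

Given $\kappa_1>\dots>\kappa_J>0$ and $a\in\RR^J$, define the matrix $A=A(\kappa,a)$ by
\begin{equation}\label{eq:A}
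A_{jj}=-\frac1{2\kappa_j}-ia_j,\qquad A_{kj}=\frac{\sqrt{\kappa_k/\kappa_j}}{\kappa_j-\kappa_k}\quad(k\ne j).
\end{equation}
We use the following results of Sun \cite{Sun}, whose inverse spectral matrix is $iA$.
\begin{enumerate}
\item[(S1)] The eigenvalues $\bar\zeta_1,\dots,\bar\zeta_J$ of $iA$ lie in the lower half-plane. The $J$-solitons are the functions
\[
W_a(x)=\sum_{j=1}^J\frac{2\im\zeta_j}{|x-\zeta_j|^2},\qquad\text{so that}\qquad \Pi W_a=\sum_{j=1}^J\frac{i}{x-\bar\zeta_j}.
\]
The solution with initial value $W_a$ is $W_{a+2\kappa t}$.
\item[(S2)] The spectrum of $L_{W_a}$ consists of $[0,\infty)$ and the simple eigenvalues $-\kappa_j$. The function $\Pi W_a$ lies in the span of the corresponding eigenfunctions. If $g_j$ is the Fourier transform of the $j$th one, normalized in $L^2(0,\infty)$, then $a_j=\re\langle g_j,ig_j'\rangle$.
\end{enumerate}
We fix $\kappa$ and allow constants to depend on it. By Lemma~\ref{lem:A}, the functions $W_a$ are admissible with $M=2J$, any $\theta\le(\sum_j\kappa_j^{-1})^{-1}$, and some $R$ independent of $a$.

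\subsubsection{A conserved quantity}

Let $q(\lambda)=\prod_j(\lambda+\kappa_j)$ and
\[
G(v)=q(L_v)\Pi v,\qquad F(v)=\|G(v)\|^2 .
\]
The functional $F$ is a linear combination of the classical BO invariants $\langle\Pi v,L_v^l\Pi v\rangle$, and $F(W_a)=0$ by (S2). It involves the soliton speeds $2\kappa_j$, which are determined by the initial data, but not the positions. For $v\in V_n$ we have $G(v)\in V_{(J+1)n}$. Thus $F$ and its gradient $\nabla F$ in the real space $V_n$ can be evaluated exactly, at a cost polynomial in $N$.

The \emph{corrected method} has a tolerance $\delta>0$. At the end of each window, before moving the centers, it applies Newton's iteration for $F=0$ to $v=w^k$:
\begin{equation}\label{eq:newton}
\text{while }F(v)>\delta^2,\qquad v\leftarrow v-\frac{F(v)}{\|\nabla F(v)\|^2}\nabla F(v).
\end{equation}

\subsubsection{Convergence for all time}

\begin{theorem}\label{thm:long}
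Fix $\kappa$, parameters $(M,R,\theta)$ as above, and $h\in(0,h_0]$. There are $C,\delta_0>0$ with the following property. Let
\[
0<\delta\le\delta_0,\qquad n=\lceil2\log\delta/\log\rho\rceil,\qquad \tau^p\le\delta .
\]
For every $a\in\RR^J$, the corrected method with $w_0=W_a$ uses $N\le C\log(1/\delta)$ modes at all times, and each correction stops after at most $Cn^{2J}$ iterations. Moreover,
\[
\|w^k-W_{a+2\kappa t_k}\|\le C\delta\,(1+t_k)\qquad\text{for all }k\ge0 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:long}. The bound holds through all soliton collisions.

\begin{corollary}
Fix a $J$-soliton with $J\ge2$, and let $T$ be large and $\varepsilon$ small. The corrected method attains $L^2$ error at most $\varepsilon$ at all times $t_k\le T$ with
\[
N=O(\log(T/\varepsilon))\ \text{modes}\qquad\text{and}\qquad O\big(T\,(T/\varepsilon)^{1/p}N\log N\big)\ \text{operations}.
\]
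Any approximation with error at most $\varepsilon$ at time $T$ in a translated and scaled Ch basis has $N\ge cT\log(c/\varepsilon)$. In the standard Ch basis it has $N\ge cT^2\log(c/\varepsilon)$.
\end{corollary}

\begin{proof}
Take $\delta=\varepsilon/(C(1+T))$ and $\tau=\delta^{1/p}$. The correction and the change of centers cost a power of $\log(1/\delta)$ per window, so the time steps dominate the cost.

By Gershgorin's theorem, for large $T$ the matrix $iA(\kappa,a+2\kappa T)$ has one eigenvalue within a bounded distance of each point $a_j+2\kappa_jT$. The poles are therefore at distance at least $cT$ from each other and from the origin, and Proposition~\ref{prop:lower} applies.
\end{proof}

\section{Conclusion}

With several moving centers, the Ch basis keeps its fast transform and banded matrices, and its convergence rate no longer depends on where the waves are. The resulting explicit IF method converges at any prescribed order without a CFL condition. For BO multi-solitons, the number of modes grows logarithmically in the final time, while it must grow at least linearly with any single center.

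The theorems concern rational solutions, and the constants have not been optimized. The bound for all time uses the integrable structure of the BO equation and does not cover solutions with radiation. For the other equations the bound retains the factor $e^{CT}$.

\appendix

\section{Convergence of the integrating factor method}\label{app:conv}

Put $R'=2(MR^3)^{1/2}/\theta$ and $m_*=M(2R'+1)$. We say that centers on the line $\im z=1/2$ \emph{cover} an admissible function if $m\le m_*$ and each of its poles $\zeta$ satisfies $|\re(\zeta-z_j)|\le R+2$ for some $j$. By \eqref{eq:hyp}, Proposition~\ref{prop:decay} then applies with the $\rho_0$ of Section~\ref{sec:method}.

By Lemma~\ref{lem:bern} and the equation, every time derivative of an admissible solution is bounded by a constant in each $H^r$. Choose $h_0\le1$ so that $h_0\|w_t\|_\infty\le\theta$ for all such solutions.

\begin{lemma}\label{lem:track}
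Let the current centers cover an admissible $f$, and let $v\in V_n$ satisfy $\|\Phi v-f\|_\infty\le\theta/2$. If $n$ exceeds a constant, the centers selected from $v$ cover every admissible $g$ with $\|g-f\|_\infty\le2\theta$. The initial centers have the same property with $f=w_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:CD} and the Cauchy--Schwarz inequality,
\[
|f(x)|^2\le\|f\|^2\sum_\zeta\frac{|\im\zeta|}{\pi|x-\zeta|^2},
\]
where the sum runs over the poles of $f$. So every $x$ with $|f(x)|\ge\theta/2$ lies within $R'$ of the real part of a pole. The kept nodes have this property and are $1$-separated. Hence there are at most $m_*$ of them.

Let $\zeta$ be a pole of $g$. There is an $x$ with $|x-\re\zeta|\le R$ and $|g(x)|\ge4\theta$, so $|f(x)|\ge2\theta$. Then $x$ is within $R'+R+2$ of the real part of a current center, and therefore $\Theta'\ge c$ on $[x-1,x+1]$. By \eqref{eq:nodes} there is a node $x_l$ with $|x_l-x|\le C/n\le1$.

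Since $\|f'\|_\infty\le C$, we have $|f(x_l)|\ge3\theta/2$ for large $n$, so $x_l$ is marked. A kept node lies within $1$ of $x_l$, and thus within $R+2$ of $\re\zeta$. For the initial centers, use $x$ itself in place of $x_l$.
\end{proof}

Set
\[
\eta=\tau^p+\rho^n,\qquad \omega=\min(n,\tau^{-1/2}),
\]
so that $\omega\ge1$ and $\tau\omega^2\le1$. Suppose that the centers cover $f$. Call $y$ a \emph{test function} if it is proper rational, its poles are among those of $f$ and their conjugates, and its degree and norm are bounded by constants.

By Lemma~\ref{lem:bern}, a bounded number of sums, products, conjugations and applications of $\partial_x$ and $\mathcal H$ takes test functions to test functions. Since $\rho>\rho_0$, Proposition~\ref{prop:decay} gives, for any fixed $l$ and $r$,
\begin{equation}\label{eq:test}
n^l\|Qy\|_{H^r}\le C\rho^n .
\end{equation}

\begin{lemma}\label{lem:ops}
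Let $v\in V_n$, let $y$ be a test function, and let $|s|\le C\tau$. Put $S(s)=\sum_{l=0}^p(s\cL)^l/l!$. Then
\begin{align}
\|\Phi v\|_{H^j}&\le C\omega^j\|v\|\qquad(j=1,2),\label{eq:a}\\
\|\Phi Py-y\|_{H^2}&\le C\eta,\label{eq:b}\\
\|E(s)Py-PS(s)y\|&\le C\tau\eta.\label{eq:c}
\end{align}
These estimates also hold for $\Phi=I$ if $\tau n^2\le1$.
\end{lemma}

\begin{proof}
By \eqref{eq:EPhi},
\[
\|\Phi v\|^2+\gamma\tau^p\|\partial_x^p\Phi v\|^2=\langle v,\Phi v\rangle\le\|v\|^2 .
\]
Interpolation gives \eqref{eq:a} with $\tau^{-1/2}$ in place of $\omega$. Lemma~\ref{lem:bern} gives it with $n$, because $V_n\subset\cR(2mn,2)$.

Next,
\[
\Phi Py-y=-Qy+\gamma\tau^p\Phi P\Lambda Qy-\gamma\tau^p\Phi P\Lambda y .
\]
By \eqref{eq:test} and \eqref{eq:a}, the first two terms are $O(\rho^n)$ in $H^2$ and the third is $O(\tau^p\omega^2)=O(1)$. Thus $\|\Phi Py\|_{H^2}\le C$ for every test function. Applying this to $\Lambda y$ shows that the third term is in fact $O(\tau^p)$, which proves \eqref{eq:b}. If $\Phi=I$ and $\tau n^2\le1$, then $\omega=n$, and both estimates follow directly from Lemma~\ref{lem:bern} and \eqref{eq:test}.

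By Lemma~\ref{lem:bern}, $\|\mathbb L\|$ is bounded by a constant times a power of $n$. So \eqref{eq:test} gives, for $1\le l\le p+1$,
\[
\mathbb L^lPy-P\cL^ly=-\sum_{j=0}^{l-1}\mathbb L^{l-1-j}P\cL Q\cL^jy=O(\rho^n)\quad\text{in }L^2 .
\]
Finally, $|\mathsf e(i\lambda)-\sum_{l\le p}(i\lambda)^l/l!|\le C|\lambda|^{p+1}$ for all real $\lambda$. By the spectral theorem, $E(s)Py$ differs from $\sum_{l\le p}(s\mathbb L)^lPy/l!$ by at most $C\tau^{p+1}\|\mathbb L^{p+1}Py\|\le C\tau^{p+1}$. This proves \eqref{eq:c}.
\end{proof}

\begin{lemma}\label{lem:window}
There are constants $C_0,c_0>0$ with the following property. Let $w$ be an admissible solution that is covered by the centers throughout a window. If the $L^2$ error at the start of the window is at most $\sigma$ and $\omega^2(\sigma+\eta)\le c_0$, then $\|w^k-w(t_k)\|\le C_0(\sigma+\eta)$ throughout the window.
\end{lemma}

\begin{proof}
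All $O$ terms are in $L^2$.

\emph{Reference stages.} Apply \eqref{eq:scheme} to $w(t_k)$ with $P=\Phi=I$ and $E(s)=\sum_{l\ge0}(s\cL)^l/l!$, treating all quantities as formal power series in $\tau$. Each coefficient is a test function for $f=w(t_k)$. Let $\tilde K_i$ be the series for $K_i$ truncated after degree $p$, and put
\[
\tilde Y_i=w(t_k)+\tau\sum_{j<i}\alpha_{ij}\tilde K_j,\qquad Z_i=S(c_i\tau)\tilde Y_i .
\]
These are test functions, and
\begin{align}
S(-c_i\tau)\cN[Z_i]&=\tilde K_i+O(\tau^{p+1}),\label{eq:f1}\\
S(\tau)\Big(w(t_k)+\tau\sum_i\beta_i\tilde K_i\Big)&=w(t_{k+1})+O(\tau^{p+1}).\label{eq:f2}
\end{align}
In \eqref{eq:f1}, the remainder is by construction a polynomial in $\tau$ that is divisible by $\tau^{p+1}$ and has test functions as coefficients.

For \eqref{eq:f2}, note that the formal scheme is the Runge--Kutta method applied to $v'=e^{-t\cL}\cN[e^{t\cL}v]$, followed by multiplication by $e^{\tau\cL}$. The order conditions equate the coefficients of elementary differentials \cite[Section III.1]{HLW}, so they apply to formal series. The left side of \eqref{eq:f2} thus agrees through degree $p$ with the Taylor series of $w(t_k+\tau)$. Taylor's theorem and the bound on $\partial_t^{p+1}w$ give \eqref{eq:f2}.

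\emph{Consistency.} By Lemma~\ref{lem:ops},
\begin{equation}\label{eq:ref}
\|\Phi E(c_i\tau)P\tilde Y_i-Z_i\|_{H^2}\le C\omega^2\tau\eta+C\eta\le C\eta .
\end{equation}
Using \eqref{eq:N}, then \eqref{eq:b} and \eqref{eq:c} with $y=\cN[Z_i]$, and then \eqref{eq:f1}, we obtain
\[
r_i:=\Psi_i(P\tilde Y_i)-P\tilde K_i=O(\eta).
\]
Define $e=w^k-Pw(t_k)$, $e_i=Y_i-P\tilde Y_i$ and $d_i=\Psi_i(Y_i)-\Psi_i(P\tilde Y_i)$. Then
\[
e_i=e+\tau\sum_{j<i}\alpha_{ij}(d_j+r_j).
\]
By \eqref{eq:c} and \eqref{eq:f2}, the next error $e^+=w^{k+1}-Pw(t_{k+1})$ satisfies
\begin{equation}\label{eq:eplus}
e^+=E(\tau)\Big(e+\tau\sum_i\beta_id_i\Big)+O(\tau\eta).
\end{equation}

\emph{Stability.} Let $X=\|e\|+\tau\eta$, and suppose that $\omega^2X$ is below a small constant. If $\|e_i\|\le CX$, then $\|\Phi E(c_i\tau)e_i\|_{H^2}\le1$ by \eqref{eq:a}. With \eqref{eq:ref}, this places both arguments of $\cN$ in $d_i$ in a fixed ball of $H^2$. Their difference is $\Phi E(c_i\tau)e_i$. Since $E(-c_i\tau)\Phi$ is the adjoint of the contraction $\Phi E(c_i\tau)$, \eqref{eq:N} and \eqref{eq:a} give
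\[
\|d_i\|\le C\omega X,\qquad |\re\langle e_i,d_i\rangle|\le CX^2 .
\]
We have $e_1=e$ and $\tau\omega\le1$. Induction on $i$ therefore yields these bounds for all stages, together with
\[
\|e_i-e\|\le C\tau(\omega X+\eta)\le CX .
\]
Writing $\langle e,d_i\rangle=\langle e_i,d_i\rangle+\langle e-e_i,d_i\rangle$ and using $\tau\omega^2\le1$, we find
\begin{align*}
\Big\|e+\tau\sum_i\beta_id_i\Big\|^2&\le\|e\|^2+C\tau X^2+C\tau^2\omega X(\omega X+\eta)\\
&\le\|e\|^2+C\tau(X^2+\eta^2).
\end{align*}
Now \eqref{eq:eplus} and the inequality $(a+b)^2\le(1+\tau)a^2+(1+\tau^{-1})b^2$ give
\[
\|e^+\|^2\le(1+C\tau)\|e\|^2+C\tau\eta^2 .
\]
A window has length at most $1$, so this recursion gives $X\le C(\sigma+\eta)$. If $c_0$ is small, the assumption on $\omega^2X$ then holds at every step by induction. Adding $\|Qw(t_k)\|\le C\rho^n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
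Let $\sigma_l$ be the $L^2$ error at the start of window $l$. By Lemma~\ref{lem:track} and the choice of $h_0$, the initial centers cover $w$ throughout the first window, and $\sigma_0\le C\rho^n$.

Suppose that the centers cover $w$ throughout window $l$ and that $\omega^2(\sigma_l+\eta)$ is small. Lemma~\ref{lem:window} bounds the error in that window. At its end, \eqref{eq:a} and \eqref{eq:b} give
\[
\|\Phi w^k-w(t_k)\|_\infty\le C\omega(\sigma_l+\eta)\le\theta/2 .
\]
By Lemma~\ref{lem:track}, the new centers cover $w$ throughout window $l+1$. The projection onto the new space adds at most $C\rho^n$ to the error, so
\[
\sigma_{l+1}\le C_0(\sigma_l+\eta)+C\eta .
\]
There are at most $1+2T/h$ windows, which gives $\sigma_l\le Ce^{CT}\eta$. Finally, $\omega^2\eta\le\tau^{p-1}+n^2\rho^n$. Thus \eqref{eq:small}, with $C$ large enough, supplies the smallness assumed in each window. It also ensures that $\tau\le h$ and that $n$ is large enough for Lemma~\ref{lem:track}.
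\end{proof}

\section{Long-time convergence for the BO equation}\label{app:long}

We first need bounds on $A$ that are uniform in the positions.

\begin{lemma}\label{lem:A}
Every eigenvalue $\mu$ of $A(\kappa,a)$ satisfies
\[
\frac1{8\sum_j\kappa_j}\le-\re\mu\le\frac12\sum_j\kappa_j^{-1}.
\]
Moreover $\|e^{\xi A}\|\le Ce^{-c\xi}$ for $\xi\ge0$, uniformly in $a$ and locally uniformly in $\kappa$. The functions $W_a$ are admissible with the parameters stated in Section~\ref{sec:BO}.
\end{lemma}

\begin{proof}
Let $u_\pm$ be the column vectors with entries $\kappa_j^{\pm1/2}$, and let $D_\kappa=\operatorname{diag}(\kappa_j)$. From \eqref{eq:A},
\[
A+A^\dagger=-u_-u_-^T,\qquad AD_\kappa-D_\kappa A=u_+u_-^T-I .
\]
Let $Ay=\mu y$ with $|y|=1$, and put $\beta=u_-^Ty$. The first identity gives $-2\re\mu=|\beta|^2\le|u_-|^2$ and $A^\dagger y=-\mu y-\beta u_-$. Evaluating the quadratic form of the second at $y$ then gives
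\[
1=2\re(\bar\beta\,u_+^Ty)-|\beta|^2y^\dagger D_\kappa y\le2|\beta|\,|u_+| .
\]
This proves the eigenvalue bounds.

Let $\Delta+U$ be the Schur form of $A$. The entries of the strictly triangular part $U$ are bounded by $\|A+A^\dagger\|=|u_-|^2$. The Duhamel expansion of $e^{\xi(\Delta+U)}$ in powers of $U$ terminates, so
\[
\|e^{\xi A}\|\le e^{-\xi/(8\sum_j\kappa_j)}\sum_{l<J}\frac{(\xi\|U\|)^l}{l!}\le Ce^{-c\xi}.
\]

The numbers $\im\zeta_j$ are the values of $-\re\mu$, so they are bounded above and below. By (S1), $\|W_a\|\le C$ and $W_a(\re\zeta_j)\ge2/\im\zeta_j\ge4\theta$.
\end{proof}

The next lemma is the form of orbital stability that we need; for stability theorems for these multi-solitons, see \cite{LW,BKV}. Its proof follows the derivation of Wu's identity \cite{Wu} and of the matrix \eqref{eq:A} in \cite{Sun}, keeping track of a remainder.

\begin{lemma}\label{lem:orbit}
There are $d_0,C_1,C>0$ such that the following hold for all $a,\tilde a\in\RR^J$.
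\begin{enumerate}
\item[(i)] Let $v$ be a real proper rational function with $\|v-W_a\|\le d_0$. Then $\|v-W_{a'}\|\le C_1F(v)^{1/2}$ for some $a'\in\RR^J$.
\item[(ii)] $\|W_a-W_{\tilde a}\|\le C|a-\tilde a|$.
\item[(iii)] If $\|W_a-W_{\tilde a}\|\le d_0$, then $|a-\tilde a|\le C\|W_a-W_{\tilde a}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\hat v(\xi)=(2\pi)^{-1}\int e^{-ix\xi}v\,dx$. We work in $L^2(0,\infty)$, where $\|v\|^2=4\pi\|\hat v\|^2$ for real $v$ and
\[
(L_vg)(\xi)=\xi g(\xi)-\int_0^\infty\hat v(\xi-\xi')g(\xi')\,d\xi' .
\]

\emph{The spectrum.} Since $\|W_a\|_\infty\le C$ and $\|g\|_{L^1}\le\|(1+\xi)g\|$, Young's inequality gives
\[
\|(L_v-L_{W_a})g\|\le C\|v-W_a\|\,\big(\|L_{W_a}g\|+\|g\|\big).
\]
Take small fixed circles around the points $-\kappa_j$. For small $d_0$, (S2) shows that the Neumann series for the resolvent of $L_v$ converges, uniformly in $a$, on these circles and on the part of $(-\infty,-\kappa_J/2]$ outside them. The spectrum of $L_v$ in $(-\infty,-\kappa_J/2]$ thus consists of one simple eigenvalue $-\tilde\kappa_j$ inside each circle. The corresponding spectral projections differ from those of $L_{W_a}$ by $O(\|v-W_a\|)$. Let $g_j$ be normalized eigenfunctions.

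\emph{The eigenfunctions.} The function $(\xi+\tilde\kappa_j)g_j$ is the restriction to $\xi>0$ of the transform of $v$ times an $L^2$ function. Since $(1+|x|)v$ is bounded, this transform is in $H^1$. Hence $g_j\in H^1(0,\infty)$, and $g_j'$ lies in the domain of $L_v$. Evaluating the eigenvalue equation at $\xi=0$, and differentiating it, we get
\begin{equation}\label{eq:wu}
\tilde\kappa_jg_j(0)=\langle\hat v,g_j\rangle,\qquad (L_v+\tilde\kappa_j)g_j'=g_j(0)\hat v-g_j .
\end{equation}
Pairing the second identity with $g_j$ gives $\tilde\kappa_j|g_j(0)|^2=1$. Choose the phase so that $g_j(0)=\tilde\kappa_j^{-1/2}$. Then
\begin{equation}\label{eq:dec}
\hat v=\sum_j\tilde\kappa_j^{1/2}g_j+r,\qquad r\perp g_1,\dots,g_J .
\end{equation}
The zeros of $q$ are simple, and $q\ge c$ on $[-\kappa_J/2,\infty)$. Therefore
\begin{equation}\label{eq:coerc}
\frac{F(v)}{2\pi}=\sum_j\tilde\kappa_j\,q(-\tilde\kappa_j)^2+\|q(L_v)r\|^2\ge c\big(|\tilde\kappa-\kappa|^2+\|r\|^2\big).
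\end{equation}

Set $a_j'=\re\langle g_j,ig_j'\rangle$ and $\tilde A=A(\tilde\kappa,a')$. Pairing the second identity in \eqref{eq:wu} with $g_k$ gives $\langle g_k,g_j'\rangle=\tilde A_{kj}$ for $k\ne j$. The same holds for $k=j$, because $2\re\langle g_j,g_j'\rangle=-|g_j(0)|^2$. The component of $g_j'$ orthogonal to all the $g_k$ is
\[
\chi_j=\tilde\kappa_j^{-1/2}(L_v+\tilde\kappa_j)^{-1}r,\qquad \|\chi_j\|\le C\|r\|,
\]
where the inverse is taken on the orthogonal complement. So the row vector $g=(g_1,\dots,g_J)$ solves $g'=g\tilde A+\chi$, that is,
\[
g(\xi)=g(0)e^{\xi\tilde A}+\int_0^\xi\chi(\xi')e^{(\xi-\xi')\tilde A}d\xi' .
\]
Define $\Gamma_{\kappa,a}(\xi)=u_-^Te^{\xi A(\kappa,a)}u_+$, with $u_\pm=(\kappa_j^{\pm1/2})_j$. Lemma~\ref{lem:A}, Young's inequality and \eqref{eq:dec} give
\begin{equation}\label{eq:near}
\|\hat v-\Gamma_{\tilde\kappa,a'}\|\le C\|r\| .
\end{equation}

\emph{Parts (i) and (ii).} For $v=W_a$, (S2) gives $r=0$, $\tilde\kappa=\kappa$ and $a'=a$. Hence $\hat W_a=\Gamma_{\kappa,a}$. The identity
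\[
e^{\xi A}-e^{\xi\tilde A}=\int_0^\xi e^{(\xi-\xi')A}(A-\tilde A)e^{\xi'\tilde A}d\xi'
\]
and Lemma~\ref{lem:A} show that
\[
\|\Gamma_{\kappa,a}-\Gamma_{\tilde\kappa,\tilde a}\|\le C(|\kappa-\tilde\kappa|+|a-\tilde a|)
\]
for all $a,\tilde a$ and all $\tilde\kappa$ near $\kappa$. This proves (ii). Taking both position vectors equal to $a'$ and using \eqref{eq:near} and \eqref{eq:coerc} proves (i).

\emph{Part (iii).} Let $d=\|W_a-W_{\tilde a}\|$, and let $g_j$ and $\tilde g_j$ be the two sets of eigenfunctions. By \eqref{eq:dec}, $\kappa_j^{1/2}g_j$ is a spectral projection of $\hat W_a$, and likewise for $\tilde g_j$. Hence $\|g_j-\tilde g_j\|\le Cd$. Integration by parts gives
\[
\langle g_j',\tilde g_j\rangle+\langle g_j,\tilde g_j'\rangle=-1/\kappa_j .
\]
Substitute $g'=gA(\kappa,a)$ and $\tilde g'=\tilde gA(\kappa,\tilde a)$. The off-diagonal entries of these matrices are bounded, so
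\[
\big(-1/\kappa_j+i(a_j-\tilde a_j)\big)\langle g_j,\tilde g_j\rangle=-1/\kappa_j+O(d).
\]
Since $\langle g_j,\tilde g_j\rangle=1+O(d)$, we obtain $|a_j-\tilde a_j|\le Cd$.
\end{proof}

The correction is analyzed by the distance argument used for Polyak's step size \cite{Polyak}.

\begin{lemma}\label{lem:newton}
Fix $C_2>0$, and let $n$ be as in Theorem~\ref{thm:long}. Suppose that the centers cover $W_a$ and that $v\in V_n$ satisfies $\|v-W_a\|\le C_2\delta$. If $\delta$ is small enough, \eqref{eq:newton} stops after at most $Cn^{2J}$ iterations and does not increase $\|v-W_a\|$.
\end{lemma}

\begin{proof}
We have $\rho^n\le\delta^2$, and $n^{2J}\delta\to0$ as $\delta\to0$. Let $y=PW_a$. The map $G:H^J\to L^2$ is a continuous polynomial with $G(W_a)=0$, so \eqref{eq:test} gives $\|G(y)\|\le C\delta^2$. By Lemma~\ref{lem:bern}, $\|v-y\|_{H^J}\le Cn^J\delta\le1$. Taylor's theorem and Lemma~\ref{lem:bern} now give
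\[
\|G'(v)(v-y)-G(v)\|\le Cn^{2J}\delta^2\le\delta/2,\qquad \|\nabla F(v)\|\le Cn^JF(v)^{1/2}.
\]
If $F(v)>\delta^2$, it follows that
\[
\langle\nabla F(v),v-y\rangle=2\re\langle G(v),G'(v)(v-y)\rangle\ge F(v).
\]
In particular $\nabla F(v)\ne0$, and the next iterate $v^+$ satisfies
\[
\|v^+-y\|^2\le\|v-y\|^2-\frac{F(v)^2}{\|\nabla F(v)\|^2}\le\|v-y\|^2-\frac{\delta^2}{Cn^{2J}} .
\]
Because $\|v-W_a\|^2=\|v-y\|^2+\|QW_a\|^2$, the distance to $W_a$ decreases and the argument can be repeated. Initially $\|v-y\|^2\le C_2^2\delta^2$, which bounds the number of iterations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $h'=\tau\lfloor h/\tau\rfloor\in[h/2,h]$ be the length of a window, and let $v_l$ be the numerical solution at the start of window $l$. We construct $a^l\in\RR^J$, with $a^0=a$, such that
\begin{equation}\label{eq:ind}
\|v_l-W_{a^l}\|\le(C_1+1)\delta
\end{equation}
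and the centers in window $l$ cover $W_{a^l+2\kappa t}$ for $0\le t\le h'$. For $l=0$ this follows from Lemma~\ref{lem:track} and \eqref{eq:test}.

Suppose that it holds for $l$. We have $\eta\le2\delta$ and $\omega^2\delta\le n^2\delta$, which is small. Apply Lemma~\ref{lem:window} to the exact solution starting from $W_{a^l}$. Throughout the window,
\begin{equation}\label{eq:win}
\|w^k-W_{a^l+2\kappa(t_k-lh')}\|\le C_2\delta,\qquad C_2=C_0(C_1+3).
\end{equation}
Let $W_*=W_{a^l+2\kappa h'}$. By Lemma~\ref{lem:newton}, the correction returns a function $v$ with $F(v)\le\delta^2$ and $\|v-W_*\|\le C_2\delta$. Lemma~\ref{lem:orbit}(i) provides $a^{l+1}$ with $\|v-W_{a^{l+1}}\|\le C_1\delta$. Then $\|W_{a^{l+1}}-W_*\|\le(C_1+C_2)\delta$, and Lemma~\ref{lem:orbit}(iii) gives
\begin{equation}\label{eq:drift}
|a^{l+1}-a^l-2\kappa h'|\le C\delta .
\end{equation}

By Lemmas~\ref{lem:ops} and~\ref{lem:bern} and the choice of $h_0$, for $0\le t\le h'$,
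\[
\|\Phi v-W_*\|_\infty\le Cn\delta\le\theta/2,\qquad
\|W_{a^{l+1}+2\kappa t}-W_*\|_\infty\le\theta+C\delta\le2\theta .
\]
Lemma~\ref{lem:track} therefore gives the covering property for window $l+1$. The projection onto the new space adds at most $C\rho^n\le\delta$ to the distance from $W_{a^{l+1}}$, so \eqref{eq:ind} holds for $l+1$. None of the constants or smallness conditions depends on $l$, so the induction continues for all time. In particular $N\le2m_*n$ throughout.

Summing \eqref{eq:drift} gives $|a^l-a-2\kappa lh'|\le C\delta l$. In window $l$ we have $l\le2t_k/h$. The error bound now follows from \eqref{eq:win} and Lemma~\ref{lem:orbit}(ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{Christov} C. I. Christov, {\em A complete orthonormal system of functions in $L^2(-\infty,\infty)$ space}, SIAM J. Appl. Math. {\bf 42}, pp. 1337--1344 (1982).
\bibitem{Weideman} J. A. C. Weideman, {\em Computing the Hilbert transform on the real line}, Math. Comp. {\bf 64}, pp. 745--762 (1995).
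\bibitem{Iserles} A. Iserles and M. Webb, {\em A family of orthogonal rational functions and other orthogonal systems with a skew-Hermitian differentiation matrix}, J. Fourier Anal. Appl. {\bf 26}, 19 (2020).
\bibitem{CJ} J. T. Cole and T. I. Johnson, {\em A split-step Christov method for approximating rational PDE solutions}, J. Comput. Phys. (2025), arXiv:2407.04013.
\bibitem{JC} T. I. Johnson and J. T. Cole, {\em A Christov integrating factor method for approximating rational PDE solutions}, arXiv:2611.07154 (2026).
\bibitem{SPA} S. Shindin, N. Parumasur, and O. Aluko, {\em Analysis of Malmquist--Takenaka--Christov rational approximations with applications to the nonlinear Benjamin equation}, arXiv:1904.10755 (2019).
\bibitem{XSC} M. Xia, S. Shao, and T. Chou, {\em Efficient scaling and moving techniques for spectral methods in unbounded domains}, arXiv:2009.13170 (2020).
\bibitem{DSMX} Y. Deng, S. Shao, A. Mogilner, and M. Xia, {\em Adaptive hyperbolic-cross-space mapped Jacobi method on unbounded domains with applications to solving multidimensional spatiotemporal integrodifferential equations}, arXiv:2404.07844 (2024).
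\bibitem{HBM} T. Haut, G. Beylkin, and L. Monz\'on, {\em Solving Burgers' equation using optimal rational approximations}, Appl. Comput. Harmon. Anal. {\bf 34}, pp. 83--95 (2013).
\bibitem{OS} A. Ostermann and C. Su, {\em A Lawson-type exponential integrator for the Korteweg--de Vries equation}, arXiv:1807.04570 (2018).
\bibitem{LWZ} B. Li, T. Wang, and X. Zhao, {\em Some uniform error analysis for gKdV equations in dispersionless limit regime before dispersive shock}, arXiv:2608.18809 (2026).
\bibitem{FS} J. de Frutos and J. M. Sanz-Serna, {\em Accuracy and conservation properties in numerical integration: the case of the Korteweg--de Vries equation}, Numer. Math. {\bf 75}, pp. 421--445 (1997).
\bibitem{AD} J. \'Alvarez and A. Dur\'an, {\em Error propagation when approximating multi-solitons: the KdV equation as a case study}, Appl. Math. Comput. {\bf 217}, pp. 1522--1539 (2010).
\bibitem{BK} A. Biswas and D. I. Ketcheson, {\em Multiple-relaxation Runge Kutta methods for conservative dynamical systems}, arXiv:2302.05235 (2023).
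\bibitem{HVB} P. S. C. Heuberger, P. M. J. Van den Hof, and O. H. Bosgra, {\em A generalized orthonormal basis for linear dynamical systems}, IEEE Trans. Automat. Control {\bf 40}, pp. 451--465 (1995).
\bibitem{Clark} D. N. Clark, {\em One dimensional perturbations of restricted shifts}, J. Analyse Math. {\bf 25}, pp. 169--191 (1972).
\bibitem{Dyakonov} K. M. Dyakonov, {\em Differentiation in star-invariant subspaces I. Boundedness and compactness}, J. Funct. Anal. {\bf 192}, pp. 364--386 (2002).
\bibitem{Lawson} J. D. Lawson, {\em Generalized Runge--Kutta processes for stable systems with large Lipschitz constants}, SIAM J. Numer. Anal. {\bf 4}, pp. 372--380 (1967).
\bibitem{RS} F. Rousset and K. Schratz, {\em Convergence error estimates at low regularity for time discretizations of KdV}, Pure Appl. Anal. {\bf 4}, pp. 127--152 (2022).
\bibitem{Sun} R. Sun, {\em Complete integrability of the Benjamin--Ono equation on the multi-soliton manifolds}, Comm. Math. Phys. {\bf 383}, pp. 1051--1092 (2021), arXiv:2004.10007.
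\bibitem{HLW} E. Hairer, C. Lubich, and G. Wanner, {\em Geometric Numerical Integration}, 2nd ed., Springer, Berlin (2006).
\bibitem{LW} Y. Lan and Z. Wang, {\em Stability of multi-solitons for the Benjamin--Ono equation}, arXiv:2302.14205 (2023).
\bibitem{BKV} R. Badreddine, R. Killip, and M. Vi\c{s}an, {\em Orbital stability of Benjamin--Ono multisolitons}, arXiv:2509.14153 (2025).
\bibitem{Wu} Y. Wu, {\em Simplicity and finiteness of discrete spectrum of the Benjamin--Ono scattering operator}, SIAM J. Math. Anal. {\bf 48}, pp. 1348--1367 (2016).
\bibitem{Polyak} B. T. Polyak, {\em Minimization of unsmooth functionals}, USSR Comput. Math. Math. Phys. {\bf 9}, pp. 14--29 (1969).
\end{thebibliography}

\end{document}
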